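\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[sf,bf,medium]{titlesec}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{lemma}{\sffamily Lemma}
\newtheorem{definition}{\sffamily Definition}
\newtheorem{problem}{\sffamily Problem}
\newtheorem{remark}{\sffamily Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bx}{\bs x}
\newcommand{\by}{\bs y}
\newcommand{\bn}{\bs n}
\newcommand{\bj}{\bs j}
\newcommand{\bw}{\bs w}
\newcommand{\bv}{\bs v}
\newcommand{\bd}{\bs d}
\newcommand{\be}{\bs e}
\newcommand{\rh}{\hat{\bs r}}
\newcommand{\gradg}{\nabla_\Gamma}
\newcommand{\divg}{\nabla_\Gamma\cdot}
\newcommand{\LB}{\Delta_\Gamma}
\newcommand{\Lt}{\bs L^2_t(\Gamma)}
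\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\sffamily\bfseries A coercive second-kind integral equation for the
Laplace-Beltrami problem on piecewise smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integral equation methods in electromagnetics and plasma physics often require
the inversion of the Laplace-Beltrami operator on a closed surface. The
second-kind equations available for this task assume that the surface is smooth
or axisymmetric. In this work we give an explicit second-kind equation for
surfaces of any genus with edges, corners, and conic points. Its unknown is the
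surface gradient of the solution, and its kernel involves only positions and
normals. We prove that the operator is self-adjoint on $L^2$, that its null
space is exactly the space of harmonic vector fields, and that it is coercive
on the complement. Among surfaces with uniform area bounds, the coercivity is
uniform if and only if the Poincar\'e inequality is. On polyhedra with these
bounds the condition number grows at most logarithmically with the number of
edges. This rate is sharp, and there is no growth for convex polyhedra. As an
application, we show that Galerkin methods converge with no continuity or mesh
conditions, and that on piecewise analytic surfaces they converge exponentially
without refinement along the edges.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a closed surface in three dimensions, with unit normal $\bn$,
surface gradient $\gradg$, and surface divergence $\divg$. The Laplace-Beltrami
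problem is to solve
\begin{equation}
  \LB u=\divg\gradg u=f\qquad\text{on }\Gamma .
\end{equation}
One of its main uses is to compute the Hodge decomposition
\begin{equation}\label{eq:hodge}
  \bs F=\gradg\alpha+\bn\times\gradg\beta+\bs H
\end{equation}
of a tangential field $\bs F$, in which $\bs H$ is a harmonic vector field.
Generalized Debye source representations of Maxwell fields~\cite{EG}, for
example, are built from $\gradg\LB^{-1}$ and a basis of harmonic fields. When
these objects are needed inside a fast iterative solver, one would like to
obtain them from an integral equation that is well conditioned in $L^2$.

On smooth surfaces there are two ways to do so. The first composes $\LB$ with
single layer potentials and uses Calder\'on identities~\cite{ONeil,AOR}. The
second uses the kernel
\begin{equation}\label{eq:G}
  G(\bx,\by)=-\frac1{2\pi}\log|\bx-\by| ,
\end{equation}
which is a Green's function on the sphere~\cite{KN} and a parametrix on any
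smooth surface~\cite{GO2}. A similar parametrix is known for the surface Stokes
equation~\cite{GHGW}. Both Laplace-Beltrami formulations contain the mean
curvature of $\Gamma$.

Surfaces that arise in engineering, however, have edges and corners. The
Laplace-Beltrami problem on polyhedra was studied in~\cite{BCS}, and a direct
discretization of the differential operator was applied to surfaces with edges
in~\cite{Fortunato}. Goodwill and O'Neil~\cite{GO1} showed that on a piecewise
smooth surface the problem is an interface problem, with matching conditions on
$u$ and its binormal derivative. They derived a second-kind equation for
surfaces of revolution without vertices, and proposed as future work a
parametrix method for general piecewise smooth surfaces. To our knowledge no
such method has been found.

There are two obstacles. First, the potential $G\sigma$ of a bounded density is
$C^1$ in space. Along an edge with outward binormals $\bs b_1,\bs b_2$, it
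violates the matching condition by $(\bs b_1+\bs b_2)\cdot\nabla G\sigma$, so
that $\LB G\sigma$ is in general not in $L^2$. Second, one cannot expect a
compact remainder near an edge, and without compactness invertibility does not
guarantee the convergence of discretizations. For the classical double layer
equation there are Lipschitz polyhedra on which the operator is not even a
compact perturbation of a coercive one in $L^2$~\cite{CS1}. Coercive
replacements for that equation were found only recently~\cite{CS2}.

The main result of this paper, Theorem~\ref{thm:main}, overcomes both
obstacles. Write $r=|\bx-\by|$ and $\rh=(\bx-\by)/r$, and set
\begin{equation}\label{eq:K}
  K(\bx,\by)=\frac{\bigl(|\bd|^2I-2\bd\bd^T\bigr)\bigl(I-2\rh\rh^T\bigr)}{4\pi r^2},
  \qquad
  \bd=\bn(\bx)-\bigl(I-2\rh\rh^T\bigr)\bn(\by).
\end{equation}
We show that $\bw=\gradg u$ satisfies
\begin{equation}\label{eq:ie}
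  \bw(\bx)+\int_\Gamma K(\bx,\by)\,\bw(\by)\,da(\by)
  =-\gradg\int_\Gamma G(\bx,\by)f(\by)\,da(\by).
\end{equation}
The integrals converge absolutely, and there are no curvature terms, edge
unknowns, or interface conditions. The operator on the left is self-adjoint,
its null space consists of the harmonic fields, and it is coercive on their
orthogonal complement. No smallness is required of the angles or curvatures. We
also identify the geometric property that governs the coercivity constant
(Theorem~\ref{thm:converse}), and the sharp growth of the condition number with
the number of edges (Theorem~\ref{thm:poly}).

Equation~\eqref{eq:ie} is the normal equation for minimizing the logarithmic
energy of the residual in the first-order system for $\bw$. In this respect it
is a negative-norm least-squares method, as in~\cite{BP}. The divergence and
the curl each contribute a singular kernel, and the two singularities cancel,
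much as they do in the Kerzman--Stein equation~\cite{KS}. Coercivity is
equivalent to the extension of functions from $H^1(\Gamma)$ to $H^{3/2}(\R^3)$.
For boundaries of Lipschitz graph domains such an extension follows from the
work of Jerison and Kenig~\cite{JK}. On the same domains, Verchota's
theorem~\cite{Verchota} makes $-\mathcal S\LB\mathcal S$ coercive modulo its
null space, where $\mathcal S$ is the single layer potential, but this operator
is a product of two principal value integrals. To treat our larger class of
surfaces, and to get a sharp criterion, we use the theory of uniformly
rectifiable sets~\cite{DS,Azzam,AMV}.

The paper is organized as follows. Section~\ref{sec:problem} defines the
surfaces under consideration and recalls the results we need. In
Section~\ref{sec:ie} we derive the integral equation and prove the main
theorem. Section~\ref{sec:geometry} studies how the spectrum depends on the
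geometry. In Section~\ref{sec:galerkin} we apply the theory to Galerkin
discretizations, and Section~\ref{sec:conclusions} lists some remaining
questions.

\section{The Laplace-Beltrami problem}\label{sec:problem}

In this section we first describe the problem on Lipschitz surfaces and then
specialize to piecewise smooth ones. All functions are real valued. We write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2(\Gamma)$ norm and
inner product, $|X|$ for the area of a set, and $\fint_B$ for the average over
$\Gamma\cap B$, where $B$ is an open ball of $\R^3$ centered on $\Gamma$.

\subsection{Lipschitz surfaces}

\begin{definition}[Lipschitz surface]
A compact, connected, oriented surface $\Gamma\subset\R^3$ is Lipschitz if each
of its points has a neighborhood in $\Gamma$ that is the bi-Lipschitz image of
an open planar disc.
\end{definition}

We do not require $\Gamma$ to be locally a graph. For instance, the boundary of
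two crossed bricks is allowed. The space $H^1(\Gamma)$ is defined through
charts, and Lipschitz functions are dense in it. The surface gradient maps it
into the space $\Lt$ of square-integrable tangential fields, and $\divg$ is the
negative adjoint of this map. The following problem is well posed by the
Lax--Milgram lemma.

\begin{problem}[Laplace-Beltrami problem]\label{prob:LB}
Given $f\in L^2(\Gamma)$ with mean zero, find $u\in H^1(\Gamma)$ with mean zero
such that $\langle\gradg u,\gradg v\rangle=-\langle f,v\rangle$ for all
$v\in H^1(\Gamma)$.
\end{problem}

Let $J\bv=\bn\times\bv$, and let $\cG=\gradg H^1(\Gamma)$. The Hodge
decomposition is the orthogonal sum of closed subspaces
\begin{equation}\label{eq:split}
  \Lt=\cG\oplus J\cG\oplus\cH ,
\end{equation}
where the space $\cH$ of harmonic fields has dimension $2g$ and $g$ is the
genus~\cite{Teleman}. We measure the quality of a surface by two
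scale-invariant numbers, which exist for every Lipschitz surface.

\begin{definition}[Area and Poincar\'e constants]
The numbers $C_A,C_P\ge1$ are area and Poincar\'e constants for $\Gamma$ if,
for all $\bx\in\Gamma$ and all Lipschitz functions $u$,
\begin{align}
  C_A^{-1}\rho^2\le|\Gamma\cap B(\bx,\rho)|&\le C_A\rho^2,
  &&0<\rho\le\diam\Gamma,\label{eq:area}\\
  \fint_{B(\bx,\rho)}\Bigl|u-\fint_{B(\bx,\rho)}u\Bigr|
  &\le C_P\,\rho\Bigl(\fint_{B(\bx,C_P\rho)}|\gradg u|^2\Bigr)^{1/2},
  &&\rho>0.\label{eq:poincare}
\end{align}
\end{definition}

The pointwise Lipschitz constant of $u$ equals $|\gradg u|$ almost everywhere.
By~\cite{Keith}, \eqref{eq:poincare} is therefore quantitatively equivalent to
the weak $(1,2)$-Poincar\'e inequality of analysis on metric spaces. This gives
access to the following results.

\begin{theorem}\label{thm:known}
On a Lipschitz surface the following hold, with all constants depending only on
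$C_A$ and $C_P$.
\begin{enumerate}
\item (Semmes; see \cite[Chapter 8]{HKST}.) Any $\bx,\by\in\Gamma$ are joined
by a path in $\Gamma$ of length at most $q|\bx-\by|$.
\item (Keith and Zhong \cite{KZ}.) Inequality \eqref{eq:poincare} holds, with a
different constant, when the $L^2$ average on the right is replaced by an $L^p$
average for some $p\in[1,2)$.
\item (Azzam \cite{Azzam}.) The surface is uniformly rectifiable: for
$\rho<\diam\Gamma$, each set $\Gamma\cap B(\bx,\rho)$ has a subset of area at
least $c\rho^2$ that is an $L$-bi-Lipschitz image of a planar set.
\end{enumerate}
\end{theorem}

\begin{theorem}[David and Semmes \cite{DS}]\label{thm:DS}
Let $Z\subset\R^n$ be a compact, uniformly rectifiable set satisfying
\eqref{eq:area}. Let $\beta(\by,\rho)^2$ be the infimum, over two-dimensional
planes $L$, of $\rho^{-4}\int_{Z\cap B(\by,\rho)}\dist(\cdot,L)^2\,da$. Then
\[
  \int_0^R\int_{Z\cap B(\bx,R)}\beta(\by,\rho)^2\,da(\by)\,\frac{d\rho}\rho\le CR^2
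\]
for all $\bx\in Z$ and $R>0$, where $C$ depends only on $n$ and the constants
in the hypotheses.
\end{theorem}

\begin{theorem}[Heinonen and Koskela {\cite[Proposition 2.17, Theorem 5.12]{HK}}]
\label{thm:HK}
Let $\Gamma$ be a Lipschitz surface and $\phi$ a positive function on
$(0,\infty)$. Suppose that $\|\gradg u\|^2\ge\phi(t)$ whenever $u$ is
Lipschitz, $u=1$ on $X$, and $u=0$ on $Y$, where $X,Y\subset\Gamma$ are
disjoint continua with $\dist(X,Y)\le t\min(\diam X,\diam Y)$. Then $C_P$ can
be chosen to depend only on $C_A$ and $\phi$.
\end{theorem}

\subsection{Piecewise smooth surfaces}

We describe the edges and corners by a singular set $\Sigma$, and allow the
curvature to grow like the inverse of the distance to it.

\begin{definition}[Piecewise smooth surface]\label{def:pws}
A Lipschitz surface $\Gamma$ is piecewise smooth if there are a nonempty closed
set $\Sigma\subset\Gamma$ and constants $\kappa,m\ge8$ such that
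$\Gamma\setminus\Sigma$ is a smooth submanifold and, with
$\delta(\bx)=\dist(\bx,\Sigma)$,
\begin{align}
  |\bn(\bx)-\bn(\by)|+|\rh\cdot\bn(\bx)|&\le\kappa\,r/\delta(\bx),
  &&\bx,\by\in\Gamma\setminus\Sigma,\ \bx\ne\by,\label{eq:tilt}\\
  \bigl|\{\by\in\Gamma\cap B(\bx,\rho):\delta(\by)<t\}\bigr|&\le m\,t\rho,
  &&\bx\in\Gamma,\ t,\rho>0.\label{eq:thin}
\end{align}
\end{definition}

\begin{remark}\label{rem:examples}
Every Lipschitz surface made of finitely many smooth curved triangles is
piecewise smooth, with $\Sigma$ the union of the edges. This includes all of
the connected closed surfaces in \cite{GO1}, the cone being treated in the same
way. Indeed, \eqref{eq:thin} follows by covering the edges with balls of radius
$t$. If $qr<\delta(\bx)$, then $\bx$ and $\by$ are joined by a short path
within one face, and \eqref{eq:tilt} follows by integrating the curvature along
it. Otherwise \eqref{eq:tilt} holds because its left side is at most $3$. The
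same argument allows conic points. For a polyhedron with $n_e$ edges it gives
$\kappa=\max(8,3q)$ and $m\le C\,C_An_e$ with $C$ absolute, whatever the shapes
of the faces.
\end{remark}

A \emph{test field} will mean a smooth tangential field with compact support in
$\Gamma\setminus\Sigma$. By \eqref{eq:thin} the set $\Sigma$ has zero area, so
test fields are dense in $\Lt$.

\section{The integral equation}\label{sec:ie}

Let $\mathsf P(\bx)=I-\bn(\bx)\bn(\bx)^T$ be the projection onto the tangent
plane. We write $Gf$ for the potential $\int_\Gamma G(\cdot,\by)f(\by)\,da(\by)$,
and define
\begin{equation}
\begin{gathered}
  \cK\bj(\bx)=\int_\Gamma K(\bx,\by)\bj(\by)\,da(\by),\qquad
  \cD\bj(\bx)=\frac1{2\pi}\int_\Gamma\frac{\rh\cdot\bj(\by)}{r}\,da(\by),\\
  \cB f(\bx)=\frac1{2\pi}\int_\Gamma\frac{\mathsf P(\bx)\rh}{r}\,f(\by)\,da(\by).
\end{gathered}
\end{equation}
The kernels of $\cD$ and $\cB$ are weakly singular, so these operators are
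bounded on $L^2$, and $\cB=-\cD^*$. The field $\cB f=-\gradg Gf$ is the right
side of \eqref{eq:ie}.

\begin{problem}[Integral form of the Laplace-Beltrami problem]\label{prob:IE}
Given $f\in L^2(\Gamma)$ with mean zero, find $\bw\in\Lt$ orthogonal to $\cH$
such that $(\cI+\cK)\bw=\cB f$.
\end{problem}

We analyze this problem in four steps. Section~\ref{sec:energy} collects some
facts about the logarithmic energy. In Section~\ref{sec:identity} we show that
$\cK$ is bounded and express $\cI+\cK$ through that energy.
Section~\ref{sec:extension} bounds the energy from below, and in
Section~\ref{sec:main} we combine these results.

\subsection{The logarithmic energy}\label{sec:energy}

Let $\hat U(\xi)=\int e^{-i\bx\cdot\xi}U(\bx)\,d\bx$. For a compactly supported
distribution $\mu$ and a Schwartz function $U$ on $\R^3$, set
\begin{equation}
  \cE(\mu)=\frac1{8\pi^2}\int_{\R^3}\frac{|\hat\mu(\xi)|^2}{|\xi|^3}\,d\xi,
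  \qquad
  [U]^2=\frac1{8\pi^4}\int_{\R^3}|\xi|^3|\hat U(\xi)|^2\,d\xi .
\end{equation}
Thus $[U]$ is a multiple of the $H^{3/2}(\R^3)$ seminorm. Parseval's formula
gives
\begin{equation}\label{eq:dual}
  \cE(\mu)^{1/2}=\sup\{|\mu(U)|:[U]\le1\}.
\end{equation}
The next lemma is classical.

\begin{lemma}\label{lem:log}
If $f\in L^2(\Gamma)$ has mean zero, then $\langle Gf,f\rangle=\cE(f\,da)$.
\end{lemma}
\begin{proof}
We have $G=\frac1{4\pi}\int_0^\infty(e^{-tr^2}-e^{-t})\,dt/t$. For fixed $r$
the integrand has one sign, so Fubini's theorem applies. The term $e^{-t}$
drops out because $f$ has mean zero. The Fourier transform of $e^{-t|\bx|^2}$
is $(\pi/t)^{3/2}e^{-|\xi|^2/4t}$, and its integral against $dt/(4\pi t)$ is
$\pi|\xi|^{-3}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose that finitely many functions $V_k\in C_c^\infty(\R^3)$ satisfy
$\|\nabla^lV_k\|_{L^2(\R^3)}\le2^{k(l-3/2)}\epsilon_k$ for $l=1,2$. Then
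$[\sum_kV_k]^2\le C\sum_k\epsilon_k^2$, with $C$ absolute.
\end{lemma}
\begin{proof}
For $i\le k$ we have
\[
  \int|\xi|^3|\hat V_i||\hat V_k|\,d\xi
  \le C\|\nabla^2V_i\|_{L^2(\R^3)}\|\nabla V_k\|_{L^2(\R^3)}
  \le C2^{-(k-i)/2}\epsilon_i\epsilon_k .
\]
Summing over $i$ and $k$ gives the result.
\end{proof}

\subsection{Boundedness and the energy identity}\label{sec:identity}

Let $\mathsf R=I-2\rh\rh^T$. The matrix $K$ is $|\bd|^2/(4\pi r^2)$ times a
product of two reflections. The reflection $\mathsf R$ sends $\bn(\by)$ to
$\mathsf R\bn(\by)$, and the reflection along $\bd$ sends this vector to
$\bn(\bx)$. Hence $K(\bx,\by)$ maps the tangent plane at $\by$ into the tangent
plane at $\bx$. Since $|\bd|=|\bn(\by)-\mathsf R\bn(\bx)|$, its operator norm
is symmetric in $\bx$ and $\by$, and \eqref{eq:tilt} gives
\begin{equation}\label{eq:Kbound}
  |K(\bx,\by)|=\frac{|\bd|^2}{4\pi r^2}
  \le\frac1\pi\min\Bigl(\frac{\kappa^2}{\delta(\bx)^2},\frac1{r^2}\Bigr).
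\end{equation}

\begin{remark}
The kernel is bounded when both points lie on one smooth closed face, and it
vanishes if that face is flat or spherical. In particular, $\cK$ is compact on
a smooth surface. We do not claim or use compactness when there are edges. The
angle between $\bn(\bx)$ and $\mathsf R\bn(\by)$ is the conformal angle used by
Kusner and Sullivan \cite{KuS} to define M\"obius invariant energies.
\end{remark}

\begin{lemma}\label{lem:schur}
On a piecewise smooth surface, the operator with kernel $|K|$ is bounded on
$L^2(\Gamma)$ with norm at most $C\log(\kappa m)$, where $C$ depends only on
$C_A$.
\end{lemma}
\begin{proof}
Let $s=1/\log m\le1/2$. By Schur's test it is enough to show that
\begin{equation}\label{eq:schur}
  \int_\Gamma|K(\bx,\by)|\,\delta(\by)^{-s}\,da(\by)
  \le C\log(\kappa m)\,\delta(\bx)^{-s}.
\end{equation}
Where $r<\delta(\bx)/2$ we have $\delta(\by)\ge\delta(\bx)/2$. By
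\eqref{eq:Kbound} and \eqref{eq:area}, this region contributes at most
$C\log\kappa\;\delta(\bx)^{-s}$. For the remaining region, we split a ball of
radius $\rho$ into the set $\{\delta\ge\rho/m\}$ and the sets
$\{2^{-i-1}\rho/m\le\delta<2^{-i}\rho/m\}$, $i\ge0$. Then \eqref{eq:area} and
\eqref{eq:thin} give
\[
  \int_{\Gamma\cap B(\bx,\rho)}\delta^{-s}\,da
  \le C\rho^2(\rho/m)^{-s}\Bigl(1+\sum_{i\ge0}2^{-i(1-s)}\Bigr)\le C\rho^{2-s},
\]
since $m^s=e$. The shell $2^{k-1}\delta(\bx)\le r<2^k\delta(\bx)$ therefore
contributes at most $C2^{-ks}\delta(\bx)^{-s}$. The sum over $k\ge0$ is at most
$Cs^{-1}\delta(\bx)^{-s}$, which proves \eqref{eq:schur}.
\end{proof}

For $\bj\in\Lt$, let $\mu_{\bj}$ be its surface divergence regarded as a
distribution on $\R^3$, so that $\mu_{\bj}(U)=-\langle\bj,\gradg U\rangle$. If
the binormal component of $\bj$ jumps across an edge, then $\mu_{\bj}$ contains
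a line charge. This is how the interface conditions enter the following
identity.

\begin{theorem}[Energy identity]\label{thm:identity}
Let $\Gamma$ be piecewise smooth. Then $\cD$ maps $\Lt$ boundedly into
$H^1(\Gamma)$, the operator $\cT=\gradg\cD$ is self-adjoint, and
\begin{equation}\label{eq:factor}
  \cI+\cK=\cT+J\cT J^{-1},\qquad
  \langle\cT\bj,\bj\rangle=\cE(\mu_{\bj}).
\end{equation}
Furthermore,
\begin{equation}\label{eq:norm}
  \|\cT\|=\sup_{U\ne0}\frac{\|\gradg U\|^2}{[U]^2}.
\end{equation}
\end{theorem}
\begin{proof}
We begin with a test field $\bj$. Integration by parts gives
$\cD\bj=-G(\divg\bj)$, which is the restriction of a $C^1$ function on $\R^3$.
Hence, for $\bx\notin\Sigma$,
\[
  \cT\bj(\bx)=\frac1{2\pi}\int_\Gamma\frac{\mathsf P(\bx)\rh}{r}\,
  (\divg\bj)(\by)\,da(\by).
\]
We remove $B(\bx,\epsilon)$ from $\Gamma$ and integrate by parts again. On the
boundary curve the outward binormal is $\rh+O(\epsilon)$. The average of
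$\rh\rh^T$ over the unit circle of the tangent plane is $\mathsf P(\bx)/2$, so
the boundary term tends to $\bj(\bx)/2$. The Jacobian of $\rh/r$ with respect
to $\by$ is $-\mathsf R/r^2$, and thus
\begin{equation}\label{eq:jump}
  \cT\bj(\bx)=\frac12\bj(\bx)+\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Gamma
  \frac{\mathsf P(\bx)\mathsf R\,\bj(\by)}{r^2}\,da(\by).
\end{equation}

We now add the corresponding formula for $J\cT J^{-1}=-J\cT J$. Write
$\bn=\bn(\bx)$, $\bs\nu=\mathsf R\bn(\by)$, and $\bv=\mathsf R\bj(\by)$. Then
$\bv\perp\bs\nu$ and $\bd=\bn-\bs\nu$. Since $\mathsf R$ reverses orientation,
$\mathsf R(\bn(\by)\times\bj(\by))=-\bs\nu\times\bv$. The sum of the two
numerators is therefore
\[
  \mathsf P(\bx)\bv+\bn\times(\bs\nu\times\bv)
  =(1-\bn\cdot\bs\nu)\bv-(\bn\cdot\bv)(\bn-\bs\nu)
  =\tfrac12|\bd|^2\bv-(\bd\cdot\bv)\bd .
\]
This equals $2\pi r^2K(\bx,\by)\bj(\by)$, which proves the first identity in
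\eqref{eq:factor} for test fields.

For two test fields we have
$\langle\cT\bj,\bj'\rangle=\langle G(\divg\bj),\divg\bj'\rangle$. This form is
symmetric, and by Lemma~\ref{lem:log} it equals $\cE(\mu_{\bj})\ge0$ when
$\bj'=\bj$. The form of $J\cT J^{-1}$ is then nonnegative too, so
\[
  0\le\langle\cT\bj,\bj\rangle\le(1+\|\cK\|)\|\bj\|^2 .
\]
By Lemma~\ref{lem:schur} and density, $\cT$ extends to a bounded self-adjoint
operator, and the first identity holds on $\Lt$. Because $\cD$ is bounded on
$L^2$ and $\gradg$ is closed, we have $\cD\bj\in H^1(\Gamma)$ and
$\gradg\cD\bj=\cT\bj$ for every $\bj\in\Lt$.

Finally, \eqref{eq:dual} gives
$|\langle\bj,\gradg U\rangle|\le\|\cT\|^{1/2}\|\bj\|[U]$ for test fields, and
hence for all fields. It follows that $\cE(\mu_{\bj})^{1/2}$ is a continuous
seminorm on $\Lt$, so the second identity also extends by density. Taking the
supremum of \eqref{eq:dual} over $\|\bj\|\le1$ gives \eqref{eq:norm}.
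\end{proof}

\subsection{A lower bound for the energy}\label{sec:extension}

The energy identity shows that $\cI+\cK$ is nonnegative. To obtain coercivity
we need the energy to control the $H^{-1}(\Gamma)$ norm. This holds without any
smoothness.

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a Lipschitz surface. There is a constant $C$, depending only on
$C_A$ and $C_P$, such that
\begin{equation}
  |\langle f,u\rangle|\le C\,\cE(f\,da)^{1/2}\,\|\gradg u\|
\end{equation}
for every Lipschitz function $u$ and every $f\in L^2(\Gamma)$ with mean zero.
\end{theorem}

We prove this by extending $u$ to $\R^3$ with local affine approximations, in
the manner of Jonsson and Wallin~\cite{JW}. The values of $u$ do not control
the slope of such an approximation in the normal direction, so we set that
slope to zero and estimate the error made when the normal direction changes
from one scale to the next.

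In the rest of this subsection we scale $\Gamma$ to have diameter one, and
$\lesssim$ denotes an inequality up to a constant depending only on $C_A$ and
$C_P$. For $k\ge0$, let $\mathscr B_k$ consist of the balls of radius
$6\cdot2^{-k}$ centered at the points of a maximal $2^{-k}$-separated subset of
$\Gamma$. Each family has bounded overlap. Let
$\mathscr B=\bigcup_k\mathscr B_k$, write $r_B$ for the radius of $B$, and set
$\|u\|_B^2=\fint_Bu^2$.

For $B\in\mathscr B$, let $\bs z$ be the centroid of $\Gamma\cap B$, and let
$\be_1,\be_2,\be_3$ be orthonormal eigenvectors of its covariance matrix, in
order of decreasing eigenvalue. Set $\ell_i(\bx)=\be_i\cdot(\bx-\bs z)$. The
functions $1,\ell_1,\ell_2,\ell_3$ are orthogonal on $\Gamma\cap B$, and
$\{\ell_3=0\}$ is a best-fitting plane in the least-squares sense. By
\eqref{eq:area}, the $t$-neighborhood of a line meets $\Gamma\cap B$ in area
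$\lesssim tr_B$. Therefore $\|\ell_1\|_B\ge\|\ell_2\|_B\gtrsim r_B$.

Let $\Pi_Bu$ be the orthogonal projection of $u$ in $L^2(\Gamma\cap B)$ onto
the span of $1,\ell_1,\ell_2$, regarded as an affine function on $\R^3$. For
every $u$ and every affine function $a$,
\begin{equation}\label{eq:Pi}
  \sup_B|\Pi_Bu|+r_B|\nabla\Pi_Bu|\lesssim\|u\|_B,
  \qquad a-\Pi_Ba=(\be_3\cdot\nabla a)\,\ell_3 .
\end{equation}
We measure the local error by the seminorm
\begin{equation}
  \omega_B(u)=\|u-\Pi_Bu\|_B+\|\ell_3\|_B\,|\nabla\Pi_Bu| ,
\end{equation}
which vanishes on constants and satisfies $\omega_B(u)\lesssim\|u\|_B$.

\begin{lemma}\label{lem:compare}
If $B\in\mathscr B_k$, $B'\in\mathscr B_{k+1}$, and $B'\subset B$, then
\[
  \sup_{B'}|\Pi_{B'}u-\Pi_Bu|+r_B\,|\nabla(\Pi_{B'}u-\Pi_Bu)|\lesssim\omega_B(u).
\]
\end{lemma}
\begin{proof}
Let $a=\Pi_Bu$, and use primes for objects attached to $B'$. By \eqref{eq:Pi},
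\[
  \Pi_{B'}u-a=\Pi_{B'}(u-a)-(\be_3'\cdot\nabla a)\,\ell_3' .
\]
The first term is controlled by $\|u-a\|_{B'}\lesssim\|u-a\|_B$. For the second
term, note that $\nabla\Pi_{B'}\ell_3=\be_3-(\be_3\cdot\be_3')\be_3'$, so that
$|\be_3\times\be_3'|\lesssim\|\ell_3\|_B/r_B$. Since $\nabla a\perp\be_3$, we
have $|\be_3'\cdot\nabla a|\le|\be_3\times\be_3'||\nabla a|\lesssim\omega_B(u)/r_B$.
\end{proof}

The next lemma is a version of the Dorronsoro estimate of Azzam, Mourgoglou,
and Villa \cite[Theorem A]{AMV}. We include a short proof for the seminorms
$\omega_B$. As in their work, the estimate is reduced to Lipschitz functions by
truncation.

\begin{lemma}\label{lem:dorr}
For every Lipschitz function $u$ we have
$\sum_{B\in\mathscr B}\omega_B(u)^2\lesssim\|\gradg u\|^2$.
\end{lemma}
\begin{proof}
We first show that if $v$ has Lipschitz constant at most one, then for every
family $\mathscr F\subset\mathscr B$,
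\begin{equation}\label{eq:carleson}
  \sum_{B\in\mathscr F}\omega_B(v)^2\lesssim
  \Bigl|\Gamma\cap\bigcup_{B\in\mathscr F}B\Bigr| .
\end{equation}
The graph of $v$ in $\R^4$ is a bi-Lipschitz image of $\Gamma$, so it is
uniformly rectifiable by Theorem~\ref{thm:known}. Let $b_B$ be the minimum of
$\|\dist((\cdot,v(\cdot)),L)\|_B$ over two-dimensional planes $L\subset\R^4$.
In discrete form, Theorem~\ref{thm:DS} states that
$\sum_{B\subset B(\bx,R)}b_B^2\lesssim R^2$. By the Vitali lemma, $\mathscr F$
contains disjoint balls $B_i$ such that each member of $\mathscr F$ lies in
some $5B_i$. Hence \eqref{eq:carleson} will follow from
$\omega_B(v)\lesssim b_B$.

Let $L$ be a minimizing plane. Projecting it to $\R^3$ shows that
$\|\ell_3\|_B\le b_B$. Applying \eqref{eq:Pi} to $v$ minus a constant gives
$|\nabla\Pi_Bv|\lesssim1$ and $\|v-\Pi_Bv\|_B\lesssim r_B$. This bounds the
second term of $\omega_B(v)$. The normal space of $L$ is two-dimensional, so it
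contains a unit vector $(\bs p,c)$ with $\bs p\perp\be_3$. There is then an
affine function $a$ with $\nabla a=\bs p$ and $\|a+cv\|_B\le b_B$, and
$\Pi_Ba=a$. Applying $I-\Pi_B$ and $\nabla\Pi_B$ to $a+cv$ gives
\[
  |c|\,\|v-\Pi_Bv\|_B\le b_B,\qquad|\bs p|\lesssim|c|+b_B/r_B .
\]
The second inequality implies $1\lesssim|c|+b_B/r_B$. Multiplying this by
$\|v-\Pi_Bv\|_B$ yields $\|v-\Pi_Bv\|_B\lesssim b_B$, and \eqref{eq:carleson}
is proved.

Now let $u$ be Lipschitz and not constant. With $p<2$ from
Theorem~\ref{thm:known}, let $h(\by)$ be the supremum of
$(\fint_B|\gradg u|^p)^{1/p}$ over all balls centered on $\Gamma$ that contain
$\by$. This function is lower semicontinuous, bounded, and bounded away from
zero, and $\|h\|\lesssim\|\gradg u\|$ by the maximal theorem. Let
$\by,\by'\in\Gamma$ satisfy $h(\by')\le h(\by)$, and set $\rho=|\by-\by'|$.
Telescoping the Poincar\'e inequality over balls that shrink to $\by$ and to
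$\by'$ gives
\[
  |u(\by)-u(\by')|\lesssim\rho\,h(\by')+\rho\sum_{i\ge0}2^{-i}a_i,
  \qquad
  a_i=\Bigl(\fint_{B(\by,C2^{-i}\rho)}|\gradg u|^p\Bigr)^{1/p}.
\]
We have $a_i\le h(\by)$. Enlarging the ball until it contains $\by'$ gives
$a_i\lesssim4^ih(\by')$. Thus $a_i\lesssim2^{i/2}h(\by)^{3/4}h(\by')^{1/4}$, and
\begin{equation}\label{eq:hedberg}
  |u(\by)-u(\by')|\lesssim|\by-\by'|\,h(\by)^{3/4}h(\by')^{1/4}.
\end{equation}

For $t\in2^{\mathbb Z}$, let $F_t=\{h\le t\}$, and let $\mathscr F_t$ consist
of the balls in $\mathscr B$ that meet $F_t$ but not $F_{t/2}$. These families
partition $\mathscr B$. Fix $t$ with $F_t\ne\emptyset$. By \eqref{eq:hedberg},
$u|_{F_t}$ has an extension $u_t$ to $\Gamma$ with Lipschitz constant
$\lesssim t$. Comparison with a nearest point of $F_t$ gives
\[
  |u(\by)-u_t(\by)|\lesssim\dist(\by,F_t)\,h(\by)^{3/4}t^{1/4}.
\]
A ball of $\mathscr F_t$ containing $\by$ has radius at least
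$\dist(\by,F_t)/2$. For $\by\notin F_t$, the sum of $r_B^{-2}$ over such balls
is therefore $\lesssim\dist(\by,F_t)^{-2}$. Together with \eqref{eq:carleson},
this shows that
\[
  \sum_{B\in\mathscr F_t}\omega_B(u)^2
  \lesssim\sum_{B\in\mathscr F_t}\bigl(\omega_B(u_t)^2+\|u-u_t\|_B^2\bigr)
  \lesssim t^2|\{h>t/2\}|+t^{1/2}\int_{\{h>t\}}h^{3/2}\,da .
\]
The sum of the right side over $t\in2^{\mathbb Z}$ is $\lesssim\|h\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $u$ has mean zero, in which case
$\|u\|\lesssim\|\gradg u\|$ by \eqref{eq:hedberg}. For $B\in\mathscr B_k$,
choose nonnegative $\psi_B\in C_c^\infty(\frac13B)$ with
$|\nabla^l\psi_B|\lesssim2^{kl}$ for $l\le2$, such that
$\sum_{B\in\mathscr B_k}\psi_B=1$ on $\Gamma$. Define
\[
  U_k=\sum_{B\in\mathscr B_k}\psi_B\,\Pi_Bu,\qquad
  V_k=\sum_{B\in\mathscr B_k}\sum_{B'\in\mathscr B_{k+1}}
  \psi_B\psi_{B'}\,(\Pi_{B'}u-\Pi_Bu).
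\]
On $\Gamma$ we have $V_k=U_{k+1}-U_k$, and $U_k\to u$ uniformly by
\eqref{eq:Pi}. If $\psi_B\psi_{B'}\ne0$, then $B'\subset B$. By
Lemma~\ref{lem:compare}, the derivatives of order $l\le2$ of the corresponding
term of $V_k$ are $\lesssim2^{kl}\omega_B(u)$. The supports of these terms have
bounded overlap and volume $\lesssim2^{-3k}$, and each $B$ occurs boundedly
many times. Hence
\[
  \|\nabla^lV_k\|_{L^2(\R^3)}^2\lesssim2^{k(2l-3)}\sum_{B\in\mathscr B_k}\omega_B(u)^2,
  \qquad l=1,2 .
\]
We also have $[U_0]\lesssim\|u\|$. By Lemmas~\ref{lem:sum} and~\ref{lem:dorr},
the functions $W_n=U_0+\sum_{k<n}V_k$ satisfy $[W_n]\lesssim\|\gradg u\|$, and
they converge to $u$ uniformly on $\Gamma$. We apply \eqref{eq:dual} to $W_n$
and let $n\to\infty$.
\end{proof}

\subsection{Integral form on a closed surface}\label{sec:main}

We can now prove the main result.

\begin{theorem}[Coercivity and equivalence of the integral form]\label{thm:main}
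Let $\Gamma$ be a piecewise smooth surface of any genus. Then the following
hold.
\begin{enumerate}
\item The operator $\cI+\cK$ is bounded and self-adjoint on $\Lt$, its null
space is $\cH$, and
\begin{equation}\label{eq:coercive}
  c\,\|\bj\|^2\le\langle(\cI+\cK)\bj,\bj\rangle\le C\log(\kappa m)\,\|\bj\|^2
  \qquad\text{for all }\bj\perp\cH .
\end{equation}
Here $c>0$ depends only on $C_A$ and $C_P$, and $C$ depends only on $C_A$.
\item Problem~\ref{prob:IE} has exactly one solution, namely $\bw=\gradg u$,
where $u$ solves Problem~\ref{prob:LB}.
\item Let $\bs F\in\Lt$, and let $\bs H$ be its projection onto the null space.
Then $(\cI+\cK)\bj=\bs F-\bs H$ is solvable, and the Hodge decomposition
\eqref{eq:hodge} holds with
\[
  \alpha=\cD\bj,\qquad\beta=-\cD(\bn\times\bj).
\]
In particular, the choice $\bs F=\bw$ gives $u=\cD\bj$ up to a constant.
\end{enumerate}
\end{theorem}
\begin{proof}
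Boundedness, self-adjointness, and the upper bound follow from
Lemma~\ref{lem:schur} and Theorem~\ref{thm:identity}. The operator $\cT$ is
self-adjoint with range in $\cG$, so it vanishes on $J\cG\oplus\cH$. By
\eqref{eq:factor}, $\cI+\cK$ is block diagonal with respect to
\eqref{eq:split}. It equals $\cT$ on $\cG$, the unitarily equivalent operator
$J\cT J^{-1}$ on $J\cG$, and zero on $\cH$.

For a test field $\bj$ and a Lipschitz function $v$, Theorem~\ref{thm:lower}
with $f=\divg\bj$ gives
\[
  |\langle\bj,\gradg v\rangle|\le C\langle\cT\bj,\bj\rangle^{1/2}\|\gradg v\| .
\]
By density this holds for all $\bj\in\Lt$ and $v\in H^1(\Gamma)$. Taking
$\bj=\gradg v$ shows that $\cT\ge C^{-2}$ on $\cG$. This proves the first part.

If $u$ solves Problem~\ref{prob:LB}, then for every $\bj\in\Lt$,
\[
  \langle(\cI+\cK)\gradg u,\bj\rangle=\langle\gradg u,\gradg\cD\bj\rangle
  =-\langle f,\cD\bj\rangle=\langle\cB f,\bj\rangle .
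\]
So $\gradg u$ solves Problem~\ref{prob:IE}, and the solution is unique by
\eqref{eq:coercive}. The same inequality shows that $\cI+\cK$ is invertible on
$\cH^\perp$. The third part then follows from \eqref{eq:factor}, which reads
$(\cI+\cK)\bj=\gradg\cD\bj-\bn\times\gradg\cD(\bn\times\bj)$.
\end{proof}

\section{Dependence on the geometry}\label{sec:geometry}

Let $\lambda$ and $\Lambda$ be the bottom and top of the spectrum of $\cI+\cK$
on $\cH^\perp$, and let $\chi=\Lambda/\lambda$ be the condition number. The
block structure found above gives $\Lambda=\|\cT\|$. In this section we show
that the dependence on $C_P$ and the logarithm in \eqref{eq:coercive} are both
necessary, and that the logarithm disappears on convex surfaces.

\subsection{Necessity of the Poincar\'e inequality}

\begin{theorem}\label{thm:converse}
Consider any family of piecewise smooth surfaces with a common area constant
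$C_A$. Then $\lambda$ is bounded away from zero on the family if and only if
the surfaces have a common Poincar\'e constant.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other we verify the hypothesis
of Theorem~\ref{thm:HK}. In this proof, $C$ depends only on $C_A$. Let
$X,Y,t,u$ be as in that theorem, set $\rho=\min(\diam X,\diam Y)$, and choose
$\bx_0\in X$ and $\by_0\in Y$ with $|\bx_0-\by_0|\le t\rho$.

Since $X$ is connected, for each $n$ there are points $\bx_1,\dots,\bx_n\in X$
with $|\bx_i-\bx_0|=i\rho/(2n)$. Let $f_X$ be the average over $i$ of the
uniform probability densities on $\Gamma\cap B(\bx_i,\rho/(4n))$. Define $f_Y$
in the same way, and let $f_n=f_X-f_Y$. This function has mean zero, and its
support has diameter at most $D=(t+2)\rho$. Moreover,
\[
  \int_{\Gamma\cap B(\bx,s)}|f_n|\,da\le C\min(s/\rho,1)\qquad\text{for all }s>0 .
\]
Indeed, if $s\ge\rho/n$, then $B(\bx,s)$ meets at most $Cns/\rho$ of the small
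balls, each of which carries mass $1/n$. If $s<\rho/n$, we use
$|f_n|\le Cn/\rho^2$. By Lemma~\ref{lem:log}, and because $f_n$ has mean zero,
\[
  \cE(f_n\,da)=\frac1{2\pi}\iint\log\frac D{|\bx-\by|}\,f_n(\bx)f_n(\by)\,da\,da
  \le C\int_0^D\min(s/\rho,1)\frac{ds}s\le C\log(t+2).
\]

Let $\bw_n=\gradg\LB^{-1}f_n$. Then $\mu_{\bw_n}=f_n\,da$, so
\eqref{eq:factor} gives $\lambda\|\bw_n\|^2\le C\log(t+2)$. On the other hand,
$-\langle\bw_n,\gradg u\rangle=\langle f_n,u\rangle\to1$ as $n\to\infty$. Hence
$\|\gradg u\|^2\ge\lambda/(C\log(t+2))$, as required.
\end{proof}

\begin{remark}
For surfaces of genus zero with a given area constant, a bound on $C_P$ is
equivalent to the existence of a quasisymmetric parameterization by the sphere
with controlled distortion \cite{HK,Tyson,BK}. Theorem~\ref{thm:converse} is
thus a two-dimensional counterpart of the classical fact that the Grunsky
operator of a Jordan curve has norm less than one exactly when the curve is a
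quasicircle \cite{Pommerenke}.
\end{remark}

\subsection{A special case: Polyhedra}

\begin{theorem}\label{thm:poly}
On a polyhedral surface with $n_e$ edges, $\chi\le C\log n_e$, where $C$
depends only on $C_A$ and $C_P$. There is a sequence of polyhedra with common
constants $C_A,C_P$ and with $n_e\to\infty$ for which $\chi\ge c\log n_e$ with
$c>0$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and
Remark~\ref{rem:examples}. For the lower bound, let $k\ge1$ and $h=2^{-k}$, and
let $\Gamma$ be the boundary of the box with a corrugated lid,
\[
  \{0<x_1,x_2<1,\ -1<x_3<\dist(x_1,2h\mathbb Z)\}.
\]
These surfaces are uniformly bi-Lipschitz to the surface of a cube, so $C_A$
and $C_P$ are bounded, and $n_e$ is comparable to $2^k$. The genus is zero, and
$\langle\cK\bj,\bj\rangle=0$ if $\bj$ is supported in one face. Thus
$\lambda\le1$.

Choose $\zeta\in C_c^\infty(\R^2)$ equal to one on the unit square, and
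$\varphi\in C_c^\infty(\R)$ with $\varphi(s)=s$ on $[0,1]$. Set
\[
  U(\bx)=\zeta(x_1,x_2)\sum_{i=1}^k2^{-i}\varphi(2^ix_3).
\]
The terms satisfy the hypothesis of Lemma~\ref{lem:sum} with bounded
$\epsilon_i$, so $[U]^2\le Ck$. On the lid we have $U=kx_3$ and
$|\gradg U|^2=k^2/2$. Now \eqref{eq:norm} gives $\Lambda\ge ck$.
\end{proof}

This example is a finite version of the failure of the trace map
$H^{3/2}(\R^3)\to H^1(\Gamma)$ on general Lipschitz surfaces, which is due to
G.~David; see~\cite{JK}.

\subsection{A special case: Convex surfaces}

The corrugated lid is crossed many times by horizontal lines. The next theorem
shows that $\Lambda$ can be large only if something of this kind occurs.

\begin{theorem}\label{thm:convex}
If almost every line meets the piecewise smooth surface $\Gamma$ in at most
$\nu$ points, then $\Lambda\le3\nu/2$. In particular, $\Lambda\le3$ if $\Gamma$
is convex. If a convex $\Gamma$ lies between concentric spheres of radii
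$R_1<R_2$ and encloses the smaller one, then $\chi$ is bounded in terms of
$R_2/R_1$ alone.
\end{theorem}
\begin{proof}
We first work in the plane. Let $\gamma$ be a countable union of disjoint
smooth arcs, with unit tangent $\bs\tau$, that meets almost every line at most
$\nu$ times. With $\bs\omega=(\cos\theta,\sin\theta)$, a Schwartz function on
$\R^2$ can be written as
\[
  V(\bs z)=\int_0^\pi v_\theta(\bs\omega\cdot\bs z)\,d\theta,\qquad
  v_\theta(s)=\frac1{4\pi^2}\int_\R e^{i\rho s}\,\hat V(\rho\bs\omega)\,|\rho|\,d\rho .
\]
Since $\int_0^\pi|\bs\omega\cdot\bs\tau|\,d\theta=2$, the Cauchy--Schwarz
inequality gives
$|\partial_{\bs\tau}V|^2\le2\int_0^\pi|\bs\omega\cdot\bs\tau|\,
|v_\theta'(\bs\omega\cdot\bs z)|^2\,d\theta$. We integrate along $\gamma$ and
change variables to $s=\bs\omega\cdot\bs z$, which has multiplicity at most
$\nu$. By Plancherel's theorem,
\[
  \int_\gamma|\partial_{\bs\tau}V|^2
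  \le2\nu\int_0^\pi\!\!\int_\R|v_\theta'(s)|^2\,ds\,d\theta
  =\frac\nu{4\pi^3}\int_{\R^2}|\zeta|^3|\hat V(\zeta)|^2\,d\zeta .
\]

By Sard's theorem and Fubini's theorem, this applies to almost every plane
section of $\Gamma\setminus\Sigma$, with $V$ the restriction of a Schwartz
function $U$. We integrate over the planes with unit normal $\be$. The coarea
formula gives, for almost every $\be$,
\[
  \int_\Gamma|\be\times\bn|\,|\bs\tau\cdot\gradg U|^2\,da
  \le\frac\nu{8\pi^4}\int_{\R^3}|\be\times\xi|^3|\hat U(\xi)|^2\,d\xi,
  \qquad\bs\tau=\frac{\be\times\bn}{|\be\times\bn|}.
\]
Now average over $\be$ in the unit sphere. The vector $\bs\tau$ is uniformly
distributed on the tangent circle and independent of $|\be\times\bn|$, whose
mean is $\pi/4$. The mean of $|\be\times\xi|^3$ is $3\pi|\xi|^3/16$. Therefore
$\frac\pi8\|\gradg U\|^2\le\frac{3\pi}{16}\nu[U]^2$, and \eqref{eq:norm} gives
$\Lambda\le3\nu/2$.

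A convex surface has $\nu=2$. After scaling, its radial projection onto the
unit sphere is bi-Lipschitz with a constant depending only on $R_2/R_1$. This
bounds $C_A$ and $C_P$, and hence $1/\lambda$.
\end{proof}

\section{Application: Galerkin solvers}\label{sec:galerkin}

Because the equation is coercive in $L^2$, each panel of a mesh may be
discretized independently of its neighbors. In this section we show that the
resulting schemes are stable, that they find the correct number of harmonic
fields, and that they can converge exponentially.

\subsection{Stability in arbitrary subspaces}

Let $V$ be any finite-dimensional subspace of $\Lt$, and let $A_V$ be the
Galerkin matrix of $\cI+\cK$ in an orthonormal basis of $V$. Set
\[
  \eta=\sup\{\dist(\bs H,V):\bs H\in\cH,\ \|\bs H\|\le1\},
\]
so that $\eta=0$ in genus zero.

\begin{theorem}\label{thm:galerkin}
Let $\Gamma$ be piecewise smooth, and suppose that $4\chi\eta^2\le1$.
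\begin{enumerate}
\item The matrix $A_V$ has exactly $2g$ eigenvalues in $[0,\lambda/3]$, and all
others lie in $[\lambda,\Lambda]$. If $\cH_V\subset V$ is the span of the first
$2g$ eigenvectors, then every unit field in $\cH_V$ is within
$2\sqrt\chi\,\eta$ of $\cH$.
\item Let $W$ be the orthogonal complement of $\cH_V$ in $V$. There is a unique
$\bw_V\in W$ with $\langle(\cI+\cK)\bw_V,\bv\rangle=\langle\cB f,\bv\rangle$
for all $\bv\in W$, and with $\bw=\gradg u$,
\begin{equation}\label{eq:error}
  \|\bw-\bw_V\|\le\sqrt{1+\chi}\,\bigl(\dist(\bw,V)+2\sqrt\chi\,\eta\,\|\bw\|\bigr).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Write $Q(\bv)=\langle(\cI+\cK)\bv,\bv\rangle$. If $\bv$ is the projection onto
$V$ of a unit harmonic field $\bs H$, then
$Q(\bv)=Q(\bv-\bs H)\le\Lambda\eta^2$ and $\|\bv\|^2\ge1-\eta^2\ge3/4$. By the
min-max principle, the first $2g$ eigenvalues are at most
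$\frac43\Lambda\eta^2\le\lambda/3$. Every subspace of dimension $2g+1$ contains
a nonzero field orthogonal to $\cH$, so the other eigenvalues are at least
$\lambda$. For a unit field $\bv\in\cH_V$ we have
$\lambda\dist(\bv,\cH)^2\le Q(\bv)\le\frac43\Lambda\eta^2$. This proves the
first part, and also the existence and uniqueness of $\bw_V$.

Let $\bw^*$ be the $L^2$ projection of $\bw$ onto $W$. Galerkin orthogonality
gives
\[
  \lambda\|\bw_V-\bw^*\|^2\le Q(\bw_V-\bw^*)\le Q(\bw-\bw^*)\le\Lambda\|\bw-\bw^*\|^2 .
\]
Hence $\|\bw-\bw_V\|^2\le(1+\chi)\|\bw-\bw^*\|^2$. Since $\bw\perp\cH$, the
first part shows that the projection of $\bw$ onto $\cH_V$ has norm at most
$2\sqrt\chi\,\eta\|\bw\|$. This gives \eqref{eq:error}.
\end{proof}

The method therefore converges for every asymptotically dense sequence of
subspaces. The panels may be nonconforming, strongly graded, or highly
anisotropic. In all cases, conjugate gradients on $W$ reduce the error by a
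factor $\epsilon$ in $O(\sqrt\chi\log(1/\epsilon))$ iterations, measured in
the norm $Q^{1/2}$.

\subsection{Exponential convergence}

The unknown in \eqref{eq:ie} is the physical field $\gradg u$, so the integral
equation introduces no singularities of its own. Away from the vertices, this
field is smooth on each face up to the edges. As a result, only the vertices
call for refinement.

Let $M$ be a closed, connected surface made of flat triangles, and let
$\Phi:M\to\Gamma$ be a bi-Lipschitz homeomorphism. Suppose that $\Phi$ and
$f\circ\Phi$ are analytic on each closed triangle. Split each triangle into
four at the midpoints of its sides, and then repeat this on the pieces that
contain a vertex of $M$, for $p$ levels in total. Let $V_p$ consist of the
fields that have the form $D\Phi\,\bs q$ on each of the resulting panels, where
$\bs q$ is a vector polynomial of degree at most $p$. No continuity is imposed.
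The dimension $N$ of $V_p$ is comparable to $p^3$.

\begin{theorem}\label{thm:exp}
There are constants $C,b>0$ such that, for all sufficiently large $p$,
\[
  \|\gradg u-\bw_{V_p}\|\le C\exp(-bN^{1/3}).
\]
The same bound holds for the distance from any unit field of $\cH_{V_p}$ to
$\cH$. The linear system for $\bw_{V_p}$ has condition number at most $\chi$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:galerkin}, it is enough to approximate $\gradg u$ and a
basis of $\cH$ to within $Ce^{-bp}$. We use the standard argument for geometric
meshes \cite{GB}. Flatten the star of a vertex by a piecewise linear map that
sends the vertex to the origin. There $v=u\circ\Phi$ solves a uniformly
elliptic equation $\nabla\cdot(a\nabla v)=F$, in which the symmetric matrix $a$
and the function $F$ are analytic on each closed triangle. By De Giorgi's
theorem, $|v(\bs z)-v(0)|\le C|\bs z|^s$ near the origin for some $s\in(0,1)$.

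The functions $\rho^{-s}(v(\rho\bs z)-v(0))$ are thus uniformly bounded on a
fixed annulus as $\rho\to0$. They solve equations with data $a(\rho\bs z)$ and
$\rho^{2-s}F(\rho\bs z)$, which satisfy uniform analytic bounds on each sector.
We apply Caccioppoli's inequality and the local analytic estimates at interior
points and at straight interfaces \cite[Section 5.5]{Melenk}. The same local
estimates apply, without rescaling, away from the vertices. On each triangle of
$M$ we obtain
\[
  |\partial^\alpha v|\le C^{|\alpha|+1}\,\alpha!\;\rho^{s-|\alpha|},\qquad|\alpha|\ge1,
\]
where $\rho$ is now the distance to the nearest vertex.

Write $(\gradg u)\circ\Phi=D\Phi\,\bs q$, with
$\bs q=(D\Phi^TD\Phi)^{-1}\nabla v$. A panel of level $l$ that contains no
vertex has diameter and distance to the vertices both comparable to $2^{-l}$.
Hence $\bs q$ extends holomorphically to a complex neighborhood of the panel of
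radius $c2^{-l}$, where it is bounded by $C2^{l(1-s)}$. There are finitely many
panel shapes, so polynomials of degree $p$ approximate $\bs q$ on the panel
with $L^2$ error at most $C2^{-ls}e^{-bp}$. On the panels that contain a vertex
we approximate by zero, with error at most $C2^{-ps}$. Each level has a bounded
number of panels, and summing gives $\dist(\gradg u,V_p)\le Ce^{-bp}$ after
decreasing $b$.

On the star of each vertex, a harmonic field is the gradient of a solution of
the same equation with $F=0$. The same argument therefore gives
$\eta\le Ce^{-bp}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that the logarithmic kernel leads to a second-kind integral
equation for the Laplace-Beltrami problem on general piecewise smooth surfaces,
once it is applied to both the divergence and the curl of the unknown gradient.
A single self-adjoint operator then yields the solution, the harmonic fields,
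and the Hodge decomposition. The bottom of its nonzero spectrum is governed by
the Poincar\'e inequality. On polyhedra the top grows at most logarithmically
with the number of edges, and on convex surfaces it never exceeds three.

The results here are analytical, and we have not reported numerical
experiments. The convergence theorems concern Galerkin methods with exact
integration. The stability of Nystr\"om discretizations near edges remains to
be studied. It would also be useful to have equations with the same properties
for surfaces with boundary, for discontinuous coefficients, and for the surface
Stokes system.

\end{document}
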